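\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\title{Light cones and random dynamical systems\\ for rough quantum Hamiltonians}
\author{Claude}
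\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study quantum lattice systems whose couplings are white or fractional noises. By a sewing expansion of infinite order we prove an operator norm Lieb--Robinson bound with a linear light cone in every dimension, which answers a question of C.-F.~Chen, and we construct the infinite-volume random dynamical system. The same expansion gives automorphic equivalence along H\"older continuous paths of gapped Hamiltonians.
\end{abstract}

\section{Introduction}
The subject of this paper is the speed of propagation for the rough Schr\"odinger equation
\begin{align}\label{eq:main}
\begin{cases}
i\,dU_t=\sum_{a\in S}h_aU_t\,d\X^a_t,\quad t\geq0,\\
U_0=1.
\end{cases}
\end{align}
Here the $h_a$ are bounded local terms of a quantum lattice system, $S$ is an arbitrarily large finite set of such terms, and $\X$ is a weakly geometric rough path. If the $X^a$ are independent Brownian motions, then~\eqref{eq:main} is a Stratonovich equation known as a Brownian circuit. It is a standard model for noise and for scrambling, see~\cite{Lashkari,Onorati,XuSwingle}. In this case we prove, for observables $A$ and $B$ at distance $d$, that
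\begin{align}\label{eq:intro}
\E\,\sup_{S}\,\sup_{r\leq t}\big\|[U_r^*AU_r,B]\big\|\leq C_A\|B\|\Big(\frac{Ct}{d}\Big)^{d/2}.
\end{align}
The estimate holds on $\Z^\nu$ for every $\nu$, and in fact on every graph of bounded degree. There is a corresponding bound for all moments, which for the second moment is optimal up to the constants. We also treat fractional Brownian motions with Hurst index larger than $1/4$, circuits of weak random gates, and deterministic rough paths of any positive regularity.

The classical theorem of Lieb and Robinson~\cite{LR}, see also~\cite{NSY,CLY}, gives a velocity proportional to the size of the couplings $\dot X^a$. It says nothing about~\eqref{eq:main}, and its velocity diverges along smooth approximations of the noise. Light cones are known after averaging over the noise, both for Lindblad equations~\cite{Poulin} and for Gaussian baths with integrable memory~\cite{YRT}. These results do not control a single realization of $U_t$. The operator norm in~\eqref{eq:intro} does, and it allows the initial state to be chosen with full knowledge of the noise.

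The closest earlier work is due to C.-F.~Chen~\cite{Chen}. Using matrix martingales, he bounded commutators in a fixed, non-random state for general Brownian systems, and he obtained an operator norm estimate of the form~\eqref{eq:intro} for spin \emph{chains}. Matrix concentration inequalities cost the logarithm of the dimension of the Hilbert space, that is, the volume occupied by the evolving operator. Only in one dimension is this volume comparable to the distance. The extension of the operator norm bound to more general systems, in particular to short-range systems in two dimensions, was posed as a problem in~\cite[Section~VI]{Chen}. Theorem~\ref{thm:main} and Corollary~\ref{cor:circuit} solve it for all short-range systems with independent noises. We do not consider the power-law interactions, or the gates with martingale dependence, which~\cite{Chen} also treats on chains.

We use no matrix concentration. Instead we iterate the recursion behind the sewing lemma~\cite{Lyons,Gubinelli,FdLP} to all orders, refining the time partition at each order. This gives an exact Duhamel formula whose coefficients are \emph{scalar} iterated integrals and are of size $e^{-cn^2}$ at order $n$. Such a decay beats the factorial growth of nested commutators. It also leaves room for the high moments that are needed when clusters overlap. Rough expansions which lose regularity at each order are familiar from unbounded rough drivers~\cite{BG}. Our sum over chains is modelled on the self-avoiding paths of Chen and Lucas~\cite{CL}, and we work on the commutativity graph, as in~\cite{WH}.

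The expansion also applies to a static question. Two gapped Hamiltonians are commonly said to be in the same phase if a \emph{continuous} gapped path joins them. The theorem that their ground states are then related by a quasi-local evolution~\cite{HW,BMNS,NSY} requires a \emph{differentiable} path, and for this reason one works with a $C^1$-classification~\cite{BO}. One cannot simply mollify the path, since a gap is only guaranteed to survive changes of the couplings of the order of the inverse volume. Theorem~\ref{thm:gapped} shows that H\"older continuity with any positive exponent suffices. We do not settle the case of merely continuous paths.

The paper is organized in the following way. Section~\ref{sect:prelim} contains the assumptions and two estimates on iterated integrals. The expansion is proved in Section~\ref{sect:sewing} and is applied to a fixed realization of~\eqref{eq:main} in Section~\ref{sect:pathwise}. In Section~\ref{sect:cone} we obtain the light cone and show that the estimate is optimal. Section~\ref{sect:rds} deals with the thermodynamic limit and the cocycle property, and Section~\ref{sect:gapped} with gapped phases.

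\section{Preliminaries}\label{sect:prelim}
Let $\cA$ be a unital $C^*$-algebra and let $\cI$ be the vertex set of a countable graph, with graph distance $\dist$. On the interaction we impose:
\begin{description}
\item[(H)] Every closed ball of radius one in $\cI$ has at most $\Delta$ elements. The $h_a\in\cA$, $a\in\cI$, are self-adjoint, $\|h_a\|\leq1$, and $[h_a,h_b]=0$ whenever $\dist(a,b)\geq2$.
\end{description}
We put $L_a:=i[h_a,\cdot\,]$ and
\begin{align*}
\Sigma(A):=\{a\in\cI:[h_a,A]\neq0\},\qquad d(A,B):=1+\dist(\Sigma(A),\Sigma(B)).
\end{align*}
For a spin system on $\Z^\nu$ with terms of diameter at most $R$, and boundedly many terms per site, one joins two terms if their supports meet. Then (H) holds, and $R\,d(A,B)$ is at least the distance between the supports of $A$ and $B$.

\medskip
\noindent\textbf{Notations}: A word $w=w_1\cdots w_n$ with letters in $\cI$ has length $|w|=n$, and the empty word is denoted by $1$. Subwords are always contiguous. For a Lipschitz path $X$ we write
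\begin{align*}
X^w_{st}:=\int_{s<t_1<\dots<t_n<t}dX^{w_1}_{t_1}\cdots dX^{w_n}_{t_n},\qquad X^w_I:=X^w_{st}\ \text{ for }I=[s,t],
\end{align*}
with the value one for the empty word. Given a finite alphabet $S$, we form the series $\X_{st}=\sum_wX^w_{st}\,w$. Words are multiplied by concatenation, and $\pi_n$, $\pi_{\leq n}$ project onto the words of length $n$ and at most $n$. Finally, $\|\cdot\|_q$ is the $L^q$-norm of a random variable.

\medskip
Throughout we fix $\alpha\in(0,1]$, $N:=\lfloor1/\alpha\rfloor$ and $\beta\in(\frac1{N+1},\alpha)$.

\begin{definition}
A \emph{rough drive} is a family $(X^w_{st})$, indexed by words and by real $s\leq t$, with the following property. For every finite $S\subset\cI$, the coordinates with letters in $S$ and $|w|\leq N$ form a weakly geometric $\beta$-H\"older rough path on compact intervals, and the longer words are given by its Lyons extension.
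\end{definition}

We use two standard facts, see~\cite{Lyons} and~\cite[Chapters~8 and~9]{FV}. First, $\X_{su}\X_{ut}=\X_{st}$. Second, for finite $S$ and on a compact interval there are a constant $K$ and a sequence of Lipschitz paths whose iterated integrals converge uniformly to the $X^w$ and which satisfy, as does $\X$,
\begin{align}\label{eq:factorial}
|X^w_{st}|\leq\big(K|t-s|^\beta\big)^{|w|}\,(|w|!)^{-\beta}.
\end{align}
The Heisenberg evolution belonging to~\eqref{eq:main} is
\begin{align}\label{eq:dyson}
\tau^S_{st}:=\sum_{n\geq0}\ \sum_{w\in S^n}X^w_{st}\,L_{w_1}\cdots L_{w_n}.
\end{align}
For Lipschitz paths this is the Dyson series of $A\mapsto U^*AU$, where $U$ is the propagator from $s$ to $t$. By approximation, every $\tau^S_{st}$ is a $*$-automorphism and $\tau^S_{su}\tau^S_{ut}=\tau^S_{st}$. From~\eqref{eq:dyson} we read off that
\begin{align}\label{eq:commute}
[A,B]=0,\quad S\cap\Sigma(B)=\emptyset\quad\Longrightarrow\quad[\tau^S_{st}(A),B]=0.
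\end{align}
On a random rough drive we impose:
\begin{description}
\item[(X1)] There are $\kappa\geq1$ and $\gamma\geq0$ such that $\|X^w_{st}\|_q\leq(\kappa q^\gamma|t-s|^\alpha)^{|w|}$ for all $q\geq1$, $|w|\leq N$ and $0\leq t-s\leq1$.
\item[(X2)] The set $\cI$ is partitioned into blocks of at most $\Delta$ elements, to which independent random elements are attached. Each process $X^w$ is a measurable function of the elements attached to the blocks that contain a letter of $w$.
\end{description}
No independence or mixing in time is required.

\begin{remark}\label{rem:examples}
These assumptions hold in the following cases.
\begin{itemize}
\item[1)] Each $X^a$ is either the function $t$ or a fractional Brownian motion with Hurst index $\alpha\in(1/4,1)$. The latter are independent and carry their canonical lift~\cite{CQ},~\cite[Chapter~15]{FV}. If $w$ has $j$ noisy letters, then $X^w_{st}$ has the law of $|t-s|^{\alpha j+|w|-j}X^w_{01}$. Moreover, $X^w_{01}$ lies in the sum of the Wiener chaoses of order at most $|w|$, and only finitely many laws occur for $|w|\leq N$. Hypercontractivity gives (X1) with $\gamma=1/2$. Brownian circuits correspond to $\alpha=1/2$.
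\item[2)] Let $\delta\in(0,1]$ and let $\zeta^a_j$, $j\in\Z$, be centered variables with $|\zeta^a_j|\leq\delta$, independent over different steps $j$ and different blocks. Let $X^a$ be linear on $[(j-1)\delta^2,j\delta^2]$ with increment $\zeta^a_j$. Then (X1) holds with $\alpha=\gamma=1/2$ and an absolute constant $\kappa$. Indeed, for $t-s\leq\delta^2$ we have $|X^w_{st}|\leq(|t-s|/\delta)^{|w|}\leq|t-s|^{|w|/2}$. On $m$ full steps we use the inequality $\|\sum D_j\|_q^2\leq(q-1)\sum\|D_j\|_q^2$ for martingale differences and $q\geq2$, see~\cite{Rio}. It gives $\|X^a_{st}\|_q\leq\delta\sqrt{qm}$. Applied to $X^{ab}_{st}=\sum_jX^a_{s,(j-1)\delta^2}\zeta^b_j+\frac12\sum_j\zeta^a_j\zeta^b_j$, it then gives $\|X^{ab}_{st}\|_q\leq2qm\delta^2$. A general interval is the union of at most three intervals of these two kinds.
\item[3)] The drive is deterministic and $|X^w_{st}|\leq(\kappa|t-s|^\alpha)^{|w|}$ for $|w|\leq N$ and $t-s\leq1$. Here $\gamma=0$.
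\end{itemize}
\end{remark}

The constant in~\eqref{eq:factorial} depends on $S$. We therefore need a version of Lyons' extension estimate for a single coordinate.

\begin{lemma}\label{lem:extension}
Let $w$ be a word and $J$ an interval. Suppose that $|X^v_I|\leq(K|I|^\beta)^{|v|}$ for all intervals $I\subset J$ and all subwords $v$ of $w$ with $|v|\leq N$. Then $|X^w_I|\leq(CK|I|^\beta)^{|w|}$ for $I\subset J$, where $C$ depends only on $\beta$.
\end{lemma}
\begin{proof}
We show by induction that $|X^v_I|\leq c_n(K|I|^\beta)^n$ for all subwords of length $n$, with $c_n=1$ for $n\leq N$. Let $n>N$. Since $n\beta>1$, the sum of $X^v$ over the dyadic subintervals of $I$ of generation $l$ tends to zero as $l\to\infty$, by~\eqref{eq:factorial}. Hence
\begin{align*}
X^v_I=\sum_{D}\ \sum_{v=v'v''}X^{v'}_{D'}X^{v''}_{D''},
\end{align*}
where $D$ runs over the dyadic subintervals of $I$, with halves $D',D''$, and $v',v''$ are non-empty. We may thus take $c_n=c\sum_{k=1}^{n-1}c_kc_{n-k}$ with $c=\sum_{l\geq0}2^{l(1-(N+1)\beta)}$. Comparison with the Catalan numbers gives $c_n\leq(4c)^n$.
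\end{proof}

We set $\xi^w_J:=\sup_{I\subset J}|X^w_I|$.

\begin{lemma}\label{lem:moments}
Under (X1) there is $\kappa_1=\kappa_1(\alpha,\beta,\gamma,\kappa)$ such that
\begin{align*}
\|\xi^w_J\|_q\leq\big(\kappa_1(qn)^\gamma|J|^\alpha\big)^n\qquad\text{for }n=|w|\geq1,\ q\geq1,\ |J|\leq1.
\end{align*}
\end{lemma}
\begin{proof}
Let $K_0$ be the supremum of $(|J|/|D|)^\beta|X^v_D|^{1/|v|}$ over the dyadic subintervals $D$ of $J$ and over the at most $nN$ subwords $v$ of $w$ with $1\leq|v|\leq N$. For $p=2qn/(\alpha-\beta)$ we obtain from (X1)
\begin{align*}
\E K_0^p\leq nN\sum_{l\geq0}2^{l-(\alpha-\beta)lp}\,(\kappa p^\gamma|J|^\alpha)^p\leq2nN(\kappa p^\gamma|J|^\alpha)^p.
\end{align*}
Therefore $\|K_0\|_{qn}\leq C(qn)^\gamma|J|^\alpha$. An interval $I\subset J$ with dyadic endpoints is a union of adjacent dyadic intervals $D_i$, at most two from each generation. Multiplicativity gives, for the same subwords,
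\begin{align}\label{eq:chaining}
|X^v_I|\leq\Big(\sum_iK_0(|D_i|/|J|)^\beta\Big)^{|v|}\leq\big(CK_0(|I|/|J|)^\beta\big)^{|v|}.
\end{align}
This extends to all $I\subset J$ by continuity. Lemma~\ref{lem:extension} yields $\xi^w_J\leq(CK_0)^n$.
\end{proof}

\section{Sewing to all orders}\label{sect:sewing}
In this section $\X$ is a fixed rough drive over a finite alphabet $S$. We fix $\eps\in(0,1]$ and an integer $M\geq2$. Let $\cG_n$ be the set of intervals between consecutive points of $\eps M^{1-n}\Z$. Given $s<r$, let $\cP_n$ be the partition of $[s,r]$ into its non-degenerate intersections with the members of $\cG_n$. For $I=[u_I,v_I]\in\cP_n$ and $k\leq n$ we denote by $I_k=[u_k,v_k]$ the member of $\cP_k$ which contains $I$. We use the same notation for the grids $\cG_k$.

Define $Y_I:=1$ for $I\in\cP_1$, and for $I\in\cP_n$ put
\begin{align*}
Y_I:=\pi_{\leq n-1}\big(\X_{v_nv_{n-1}}Y_{I_{n-1}}\big)\quad(n\geq2),\qquad y_I:=\pi_n(\X_IY_I)\quad(n\geq1).
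\end{align*}
Unfolding the recursion gives
\begin{align}\label{eq:y}
y_I=\sum_{j\in\cJ_n}(\pi_{j_n}\X_{u_nv_n})(\pi_{j_{n-1}}\X_{v_nv_{n-1}})\cdots(\pi_{j_1}\X_{v_2v_1}),
\end{align}
where $\cJ_n$ consists of all $j\in\N_0^n$ with $j_1+\dots+j_n=n$ and $j_1+\dots+j_k\leq k$ for all $k$. The factor with index $j_k$ is an increment over a subinterval of $I_k$. For $j\in\cJ_n$ we have $\sum_k(k-1)j_k=\sum_{l=1}^{n-1}\sum_{k>l}j_k\geq\sum_{l=1}^{n-1}(n-l)$. Consequently
\begin{align}\label{eq:gain}
|\cJ_n|\leq4^n,\qquad\prod_{k=1}^n|I_k|^{j_k}\leq\eps^nM^{-n(n-1)/2}.
\end{align}

\begin{theorem}\label{thm:sewing}
For $u\in[s,r]$ let $g_u$ be a linear map from the span of the words over $S$ into a Banach space. Suppose that there is $K\geq1$ such that, for all words $w$, all $k\geq0$ and $s\leq u\leq v\leq r$,
\begin{align}\label{eq:controlled}
\big\|g_v(w)-g_u\big((\pi_{\leq k}\X_{uv})w\big)\big\|\leq(Kn)^{Kn}|v-u|^{\beta(k+1)},\qquad n:=k+1+|w|.
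\end{align}
Then
\begin{align}\label{eq:expansion}
g_r(1)-g_s(1)=\sum_{n\geq1}\ \sum_{I\in\cP_n}g_{u_I}(y_I).
\end{align}
\end{theorem}
\begin{proof}
For $I\in\cP_n$ put $R_I:=g_{v_I}(Y_I)-g_{u_I}(\pi_{\leq n}(\X_IY_I))$. If $n=1$, then $g_{v_I}(1)-g_{u_I}(1)=g_{u_I}(y_I)+R_I$. For general $n$ consider
\begin{align*}
f(u):=g_u\big(\pi_{\leq n}(\X_{uv_I}Y_I)\big),\qquad u\in I,
\end{align*}
so that $R_I=f(v_I)-f(u_I)$. Let $J\in\cP_{n+1}$ be contained in $I$. Then $f(v_J)=g_{v_J}(Y_J)$ by definition, and $f(u_J)=g_{u_J}(\pi_{\leq n}(\X_JY_J))$ by multiplicativity. Thus $f(v_J)-f(u_J)=g_{u_J}(y_J)+R_J$. Summing over $J$ and iterating, we find
\begin{align*}
g_r(1)-g_s(1)=\sum_{n\leq m}\ \sum_{I\in\cP_n}g_{u_I}(y_I)+\sum_{I\in\cP_m}R_I.
\end{align*}
For $I\in\cP_m$ we have
\begin{align*}
R_I=\sum_{|w|<m}Y^w_I\Big(g_{v_I}(w)-g_{u_I}\big((\pi_{\leq m-|w|}\X_I)w\big)\Big).
\end{align*}
The coefficient $Y^w_I$ is given by~\eqref{eq:y} with the leftmost factor omitted and with $j_m=m-|w|$. Enlarge $K$ so that~\eqref{eq:factorial} holds too. Then~\eqref{eq:gain} and~\eqref{eq:controlled} give
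\begin{align*}
\|R_I\|\leq(4K|S|)^m\,(K(m+1))^{K(m+1)}\,M^{-\beta m(m-1)/2}.
\end{align*}
Since $\cP_m$ has $O(M^m)$ elements, the sum of the remainders tends to zero.
\end{proof}

\begin{remark}
The constant $K$ does not appear in~\eqref{eq:expansion}. It may therefore depend on the volume and on the realization of the noise.
\end{remark}

\section{Pathwise estimates}\label{sect:pathwise}
We assume (H) and keep the rough drive fixed. The first step is to describe the effect of switching off one term.

\begin{definition}
A word $w=w_1\cdots w_n$ is a \emph{cluster} with \emph{root} $w_n$ if each $w_k$, $k<n$, has distance at most one from one of $w_{k+1},\dots,w_n$. We write $\cN(w)$ for the set of vertices at distance at most one from a letter of $w$.
\end{definition}
There are at most $\Delta^{n-1}(n-1)!$ clusters of length $n$ with a given root. All their letters lie within distance $n-1$ of the root, and $|\cN(w)|\leq\Delta n$.

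\begin{lemma}\label{lem:duhamel}
Let $a\in S$ and $S'=S\setminus\{a\}$. Then
\begin{align*}
\tau^S_{sr}(A)-\tau^{S'}_{sr}(A)=\sum_{n\geq1}\ \sum_{I\in\cP_n}\ \sum_wy^w_I\;\tau^S_{su_I}\cM_w\tau^{S'}_{u_Ir}(A),
\end{align*}
where $w\in S^n$ runs over the clusters with root $a$. The linear maps $\cM_w$ satisfy $\|\cM_w\|\leq4^{|w|}$ and annihilate every element that commutes with $h_{w_1},\dots,h_{w_n}$.
\end{lemma}
\begin{proof}
Starting from the identity for the empty word, define
\begin{align*}
\cM_{aw}:=L_a\cM_w,\qquad\cM_{bw}:=L_b\cM_w-\cM_wL_b\quad(b\neq a).
\end{align*}
Then $\cM_w$ is a signed sum of at most $2^{|w|}$ products of $L_{w_1},\dots,L_{w_n}$, which gives the two stated properties. We have $\cM_b=0$ for $b\neq a$. If $w$ ends in $a$ and $b\notin\cN(w)$, then $b\neq a$ and $L_b$ commutes with $\cM_w$, so $\cM_{bw}=0$. Hence, among non-empty words, only clusters with root $a$ contribute.

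Put $g_u(w):=\tau^S_{su}\cM_w\tau^{S'}_{ur}(A)$, so that $\|g_u(w)\|\leq4^{|w|}\|A\|$. For a Lipschitz path the product rule gives $dg_u(w)=\sum_{b\in S}g_u(bw)\,dX^b_u$, and iteration gives
\begin{align*}
g_v(w)=\sum_{w'}X^{w'}_{uv}\,g_u(w'w).
\end{align*}
By~\eqref{eq:factorial} and dominated convergence this identity persists for rough drives, and it implies~\eqref{eq:controlled}. Since $g_r(1)=\tau^S_{sr}(A)$ and $g_s(1)=\tau^{S'}_{sr}(A)$, the claim follows from Theorem~\ref{thm:sewing}.
\end{proof}

We now iterate this formula. Fix a finite non-empty $\Sigma\subset\cI$, $d\in\N$ and $0<t\leq d$. We choose $\eps:=t/d$, so that $[0,t]$ consists of the \emph{cells} $[k\eps,(k+1)\eps]$ with $0\leq k<d$. For a word $w$ of length $n$ and $j\in\cJ_n$, write $w=w[n]\cdots w[1]$ with $|w[l]|=j_l$, and set
\begin{align}\label{eq:eta}
\eta(w,k):=4^n\sum_{\substack{I\in\cG_n\\ I\subset[k\eps,(k+1)\eps]}}\ \sum_{j\in\cJ_n}\ \prod_{l=1}^n\xi^{w[l]}_{I_l}.
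\end{align}
By~\eqref{eq:y}, this dominates $4^n\sum|y^w_I|$, summed over the $I\in\cP_n$ in the $k$-th cell, whatever the interval $[s,r]$ is.

\begin{definition}
A \emph{chain} is a sequence of clusters $w^1,\dots,w^m$ with \emph{pairwise distinct} roots $a_1,\dots,a_m$, such that $a_{i+1}\in\cN(w^i)$ for $i<m$ and $w^m$ has a letter in $\Sigma$. Its \emph{length} is $\sum_i|w^i|$ and its \emph{weight} is
\begin{align*}
\sum_{0\leq k_1\leq\dots\leq k_m<d}\ \prod_{i=1}^m\eta(w^i,k_i).
\end{align*}
We denote by $Z_0\in[0,\infty]$ the total weight of all chains of length at least $d$.
\end{definition}
Since $\dist(a_i,a_{i+1})\leq|w^i|$ and $\dist(a_m,\Sigma)\leq|w^m|-1$, a chain of length $\ell$ satisfies
\begin{align}\label{eq:length}
\dist(a_1,\Sigma)\leq\ell-1.
\end{align}

\begin{lemma}\label{lem:chains}
Let $S'\subset S$ be finite with $\dist(S\setminus S',\Sigma)\geq d-1$, and let $\Sigma(A)\subset\Sigma$. Then
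\begin{align*}
\|\tau^S_{sr}(A)-\tau^{S'}_{sr}(A)\|\leq\|A\|\,Z_0\qquad\text{for }0\leq s\leq r\leq t.
\end{align*}
\end{lemma}
\begin{proof}
Let $\|A\|=1$. For any finite $T\subset\cI$ and $a\in T$ put
\begin{align*}
D(T,a,k):=\sup_{k\eps\leq s\leq r\leq t}\big\|\tau^T_{sr}(A)-\tau^{T\setminus\{a\}}_{sr}(A)\big\|.
\end{align*}
We apply Lemma~\ref{lem:duhamel} with $T'=T\setminus\{a\}$. Each interval $I$ lies in a cell with index $k'\geq k$. If $w$ has a letter in $\Sigma$, we bound $\|\cM_w\tau^{T'}_{u_Ir}(A)\|$ by $4^{|w|}$. Otherwise $A$ commutes with all $h_{w_i}$. By~\eqref{eq:commute}, so does its evolution under the terms in $T'\setminus\cN(w)$, which is therefore annihilated by $\cM_w$. Removing the terms of $T'\cap\cN(w)$ one at a time, we get
\begin{align*}
\|\cM_w\tau^{T'}_{u_Ir}(A)\|\leq4^{|w|}\sum_{b\in T'\cap\cN(w)}D(T_{w,b},b,k')
\end{align*}
with certain sets $T_{w,b}\subset T'$ containing $b$. Altogether,
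\begin{align*}
D(T,a,k)\leq\sum_{k\leq k'<d}\ \sum_w\eta(w,k')\Big(\mathbf 1_{\{w\text{ meets }\Sigma\}}+\sum_{b\in T'\cap\cN(w)}D(T_{w,b},b,k')\Big),
\end{align*}
where $w$ runs over the clusters with root $a$. The sets $T_{w,b}$ do not contain $a$. Hence the iteration of this inequality stops after at most $|T|$ steps and never repeats a root. It shows that $D(T,a,0)$ is bounded by the total weight of the chains with first root $a$, for every $T$.

Finally we remove the terms $a\in S\setminus S'$ one at a time. By~\eqref{eq:length}, all chains with such a first root have length at least $d$.
\end{proof}

\section{Construction of the light cone}\label{sect:cone}
From now on the drive is random. We assume (H), (X1) and (X2), and all constants in this section depend only on $\Delta,\alpha,\beta,\gamma,\kappa$. We fix $M$ so large that
\begin{align}\label{eq:M}
M^{\alpha/2}\geq2(2\Delta)^\gamma .
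\end{align}
The clusters of a chain may overlap, so their weights are not independent. We decouple them by Finner's inequality~\cite{Finner}, which reads as follows. Let $f_1,\dots,f_m\geq0$ be functions of finitely many independent random elements. Suppose that, for each of these elements, the sum of $1/p_i$ over those $f_i$ which depend on it is at most one. Then $\E\prod f_i\leq\prod\|f_i\|_{p_i}$.

\begin{lemma}\label{lem:weights}
There is a constant $C_0$ such that, for every chain with $n_i=|w^i|$, all cells $k_1,\dots,k_m$ and all $q\geq1$,
\begin{align*}
\Big\|\prod_{i=1}^m\eta(w^i,k_i)\Big\|_q\leq\prod_{i=1}^m\frac{(C_0q^\gamma\eps^\alpha)^{n_i}}{\Delta^{n_i}\,n_i!}.
\end{align*}
\end{lemma}
\begin{proof}
Choose $p_i:=(2\Delta)^{n_i}$. If $b$ is a letter of $w^i$, then $n_i\geq1+\dist(a_i,b)$. Since the roots are distinct,
\begin{align*}
\sum_{i:\ b\text{ is a letter of }w^i}\frac1{p_i}\leq\sum_{a\in\cI}(2\Delta)^{-1-\dist(a,b)}\leq\sum_{l\geq0}\Delta^l(2\Delta)^{-1-l}=\frac1\Delta .
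\end{align*}
A block has at most $\Delta$ letters. Thus Finner's inequality applies to $f_i=\eta(w^i,k_i)^q$, and the left-hand side of the claim is at most $\prod_i\|\eta(w^i,k_i)\|_{qp_i}$.

Let $|w|=n$ and $p\geq1$. H\"older's inequality with exponents $n/j_l$, Lemma~\ref{lem:moments} and~\eqref{eq:gain} give
\begin{align*}
\Big\|\prod_{l}\xi^{w[l]}_{I_l}\Big\|_p\leq\prod_{l:\,j_l>0}\big(\kappa_1(pn)^\gamma|I_l|^\alpha\big)^{j_l}\leq\big(\kappa_1(pn)^\gamma\eps^\alpha\big)^nM^{-\alpha n(n-1)/2}.
\end{align*}
The sum in~\eqref{eq:eta} has at most $M^n4^n$ terms. Taking $p=q(2\Delta)^n$ and using~\eqref{eq:M}, we arrive at
\begin{align*}
\|\eta(w,k)\|_{q(2\Delta)^n}\leq\big(16M^2\kappa_1\,n^\gamma2^{-n}\,q^\gamma\eps^\alpha\big)^n.
\end{align*}
The claim follows with $C_0:=16\Delta M^2\kappa_1\sup_nn^{1+\gamma}2^{-n}$.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:main}
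Assume (H), (X1) and (X2). There is a constant $C\geq1$ with the following property. For every finite non-empty $\Sigma\subset\cI$, $d\in\N$ and $t>0$ there is a random variable $Z=Z(\Sigma,d,t)$ with
\begin{align}\label{eq:Z}
\|Z\|_q\leq2|\Sigma|\Big(Cq^\gamma\Big(\frac td\Big)^{\alpha}\Big)^{d}\qquad\text{for all }q\geq1,
\end{align}
such that, simultaneously for all finite $S$, all $0\leq s\leq r\leq t$ and all $A$ with $\Sigma(A)\subset\Sigma$:
\begin{description}
\item[(i)] $\|\tau^S_{sr}(A)-\tau^{S'}_{sr}(A)\|\leq\|A\|Z$ whenever $S'\subset S$ and $\dist(S\setminus S',\Sigma)\geq d-1$;
\item[(ii)] $\|[\tau^S_{sr}(A),B]\|\leq2\|A\|\|B\|Z$ whenever $[A,B]=0$ and $\dist(\Sigma(B),\Sigma)\geq d-1$.
\end{description}
\end{theorem}
\begin{proof}
Put $Z:=\min(2,Z_0)$ if $t\leq d$, and $Z:=2$ otherwise. Then (i) follows from Lemma~\ref{lem:chains}. Assertion (ii) follows from (i) with $S'=S\setminus\Sigma(B)$ and from~\eqref{eq:commute}.

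Let $C:=16\Delta C_0$ and $\rho:=q^\gamma(t/d)^\alpha$. If $C\rho>1$, then~\eqref{eq:Z} is trivial. So let $C\rho\leq1$, which implies $t\leq d$, and consider the chains of length $\ell\geq d$.
\begin{itemize}
\item By~\eqref{eq:length} there are at most $|\Sigma|\Delta^\ell$ choices for the first root.
\item There are at most $2^\ell$ choices for $m$ and $n_1,\dots,n_m$.
\item Given $a_i$ and $n_i$, there are at most $\Delta^{n_i}n_i!$ choices for $w^i$ and $a_{i+1}$.
\item There are $\binom{d+m-1}{m}\leq4^\ell$ choices for $k_1\leq\dots\leq k_m$.
\end{itemize}
The third factor cancels the denominators in Lemma~\ref{lem:weights}. Therefore
\begin{align*}
\|Z_0\|_q\leq|\Sigma|\sum_{\ell\geq d}(8\Delta C_0\rho)^\ell\leq|\Sigma|(C\rho)^d,
\end{align*}
which proves~\eqref{eq:Z}.
\end{proof}

For $\alpha=\gamma=1/2$ and $q=1$ this gives~\eqref{eq:intro}. In the situation of Remark~\ref{rem:examples}, 3) it is a deterministic Lieb--Robinson bound which depends on the drive only through $\alpha$ and $\kappa$, however large $\dot X^a$ may be. In general we obtain an almost sure light cone with a deterministic velocity.

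\begin{corollary}\label{cor:cone}
Let $v:=(e^2C)^{1/\alpha}$ and let $\Sigma(A)$ be finite and non-empty. There is a random variable $\Gamma$, depending on $A$ only through $\Sigma(A)$, with $\E\Gamma\leq3|\Sigma(A)|$ and
\begin{align*}
\|[\tau^S_{0t}(A),B]\|\leq2\,\Gamma\,\|A\|\|B\|\,e^{vt-d(A,B)}
\end{align*}
for all $t\geq0$, all finite $S$ and all $B$ commuting with $A$. Furthermore, if $\gamma>0$ and $d\geq vt$, then
\begin{align*}
\mathbb P\big(Z(\Sigma,d,t)>2|\Sigma|e^{-d}\big)\leq\exp\Big(-d\Big(\frac d{vt}\Big)^{\alpha/\gamma}\Big).
\end{align*}
\end{corollary}
\begin{proof}
Put $\Gamma:=1+\sum_{d\geq1}e^dZ(\Sigma(A),d,d/v)$. By~\eqref{eq:Z}, the $d$-th term has mean at most $2|\Sigma(A)|e^{-d}$. The commutator bound follows from Theorem~\ref{thm:main} if $d(A,B)\geq vt$, and is trivial otherwise. The last assertion is Markov's inequality with $q=(d/vt)^{\alpha/\gamma}$.
\end{proof}

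The problem in~\cite{Chen} is formulated for circuits of weak gates. These are covered as well.

\begin{corollary}\label{cor:circuit}
Let the $\zeta^a_j$ be as in Remark~\ref{rem:examples}, 2), and let $U=V_T\cdots V_1$ with $V_j=\exp(-i\sum_{a\in S}\zeta^a_jh_a)$. If $[A,B]=0$ and $d=d(A,B)<\infty$, then
\begin{align*}
\big\|\,\|[U^*AU,B]\|\,\big\|_q\leq4|\Sigma(A)|\,\|A\|\|B\|\Big(\frac{C'q\,\delta^2T}{d}\Big)^{d/2},\qquad q\geq1,
\end{align*}
where $C'$ depends only on $\Delta$.
\end{corollary}
\begin{proof}
We have $U^*AU=\tau^S_{0t}(A)$ with $t=\delta^2T$, so Theorem~\ref{thm:main} applies.
\end{proof}

A brick-wall circuit on $\Z^\nu$ whose gates have independent centered generators of norm $O(\delta)$ is of this form. One expands each generator in a fixed Hermitian basis and takes the basis elements of one bond as a block. The velocity per layer is thus $O(\delta^2)$ in every dimension, whereas the deterministic bound gives $O(\delta)$. Here $\Delta$ depends on the local Hilbert space dimension, and we do not recover the logarithmic dependence on that dimension which~\cite{Chen} obtains for chains.

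We close this section by showing that~\eqref{eq:Z} has the correct form.

\begin{lemma}
There is a Brownian qubit chain such that, for all $d\in\N$, there are a finite $S$ and commuting $A,B$ of norm one, with $|\Sigma(A)|=1$ and $d(A,B)=d$, satisfying
\begin{align*}
\E\|[\tau^S_{0t}(A),B]\|^2\geq4\Big(\frac{t}{e^2d}\Big)^d\qquad\text{for }0<t\leq d.
\end{align*}
\end{lemma}
\begin{proof}
Let $p_{2j}=\sigma^x_{j+1}$ and $p_{2j+1}=\sigma^z_{j+1}\sigma^z_{j+2}$ for $j\geq0$. Consecutive members of this sequence anticommute and all other pairs commute. Take the path graph $\cI=\N$, $h_a=p_a/2$, $S=\{1,\dots,d\}$, $A=p_0$ and $B=p_{d+1}$. Put $P_j:=i^jp_j\cdots p_0$. For $a\geq1$, $p_a$ anticommutes with $P_j$ if $a\in\{j,j+1\}$ and commutes with it otherwise. Hence $L_aP_{a-1}=P_a$, $L_aP_a=-P_{a-1}$, and $L_aP_j=0$ in all other cases.

Let $c_j(t)$ be the coefficient of $P_d$ in $\tau^S_{0t}(P_j)$. Then $\|[\tau^S_{0t}(A),B]\|=2|c_0(t)|$. The noise $X^a$ rotates the pair $(c_{a-1},c_a)$. By It\^o's formula, $(\E c_j(t)^2)_j$ is therefore the law at time $t$ of the random walk on $\{0,\dots,d\}$ that starts at $d$ and crosses each adjacent edge at rate one. The direct path to $0$ gives $\E c_0(t)^2\geq e^{-2t}t^d/d!\geq(t/e^2d)^d$.
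\end{proof}

\section{Random dynamical systems}\label{sect:rds}
We now pass to infinite volume. In addition to (H), (X1) and (X2), we assume that $\cA$ is separable and that the elements with finite $\Sigma(A)$ are dense. This is the case for the quasi-local algebra of a spin system.

\begin{theorem}\label{thm:limit}
Almost surely, for all $A\in\cA$, both $\tau^S_{st}(A)$ and $(\tau^S_{st})^{-1}(A)$ converge in norm as $S\uparrow\cI$, uniformly for $s\leq t$ in bounded sets. The limits $\tau_{st}$ of the $\tau^S_{st}$ are $*$-automorphisms, they are strongly continuous in $(s,t)$, and $\tau_{su}\tau_{ut}=\tau_{st}$. They obey the commutator bounds of Section~\ref{sect:cone}.
\end{theorem}
\begin{proof}
Our assumptions are invariant under time shifts, so Theorem~\ref{thm:main} applies on $[-T,T]$ for $T\in\N$. By~\eqref{eq:Z}, the corresponding variables $Z$ have expectations which are summable in $d$. Almost surely they therefore tend to zero as $d\to\infty$, for all of the countably many pairs $(\Sigma,T)$. By Theorem~\ref{thm:main}~(i), $\tau^S_{st}(A)$ is then uniformly Cauchy whenever $\Sigma(A)$ is finite. Since the $\tau^S_{st}$ are isometries, this extends to all $A$.

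The inverse $(\tau^S_{st})^{-1}$ is the evolution over $[-t,-s]$ for the time-reversed drive. Its coordinates are $(-1)^nX^{w_n\cdots w_1}_{st}$, so it satisfies (X1) and (X2) too, and the inverses converge. The two limits are inverse to each other, because strong limits of isometries respect composition. The remaining properties pass to the limit.
\end{proof}

Consider the setting of Remark~\ref{rem:examples}, 1). Let $\Omega$ be the product, over the noisy indices, of copies of the space of continuous functions on $\R$ that vanish at zero. We equip it with the product $\mathbb P$ of two-sided fractional Wiener measures and with the measure preserving shifts $\theta_r\omega=\omega_{r+\cdot}-\omega_r$. Following~\cite{Arnold}, a \emph{continuous random dynamical system} is a jointly measurable map $\varphi(t,\omega,x)$, continuous in $(t,x)$, with $\varphi(0,\omega,x)=x$ and
\begin{align*}
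\varphi(t+s,\omega,x)=\varphi(t,\theta_s\omega,\varphi(s,\omega,x))\qquad\text{for all }s,t\geq0,\ \omega,\ x.
\end{align*}
For finite-dimensional rough equations such systems are constructed in~\cite{BRS}.

\begin{theorem}
There is a $\theta$-invariant set $\Omega'$ of full measure on which $\varphi(t,\omega,\varrho):=\varrho\circ\tau_{0t}(\omega)$ is a continuous random dynamical system on the state space of $\cA$, endowed with the weak-$*$ topology.
\end{theorem}
\begin{proof}
The iterated integrals of the mollified paths converge in probability, locally uniformly, to those of the canonical lift~\cite[Chapter~15]{FV}. We fix a sequence of mollifiers along which this convergence is almost sure for all words. Let $\Omega_0$ be the set of $\omega$ for which all these limits exist locally uniformly and satisfy $|X^w_{st}|=O(|t-s|^{\beta|w|})$ on compact intervals. On $\Omega_0$ the limits form a rough drive. Mollification commutes with the shifts up to additive constants. Hence $\Omega_0$ is invariant and $\X_{s+r,t+r}(\omega)=\X_{st}(\theta_r\omega)$. By~\eqref{eq:dyson} the same relation holds for every $\tau^S$.

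Let $\Omega'\subset\Omega_0$ be the set on which the convergence in Theorem~\ref{thm:limit} holds along a fixed exhaustion of $\cI$. It is measurable by separability, has full measure, and is invariant because the convergence is locally uniform in time. On $\Omega'$ we have $\tau_{0,s+t}(\omega)=\tau_{0s}(\omega)\tau_{0t}(\theta_s\omega)$, which is the cocycle property. Finally, $\varrho(\tau_{0t}(\omega)A)$ is continuous in $(t,\varrho)$ and measurable in $\omega$, hence jointly measurable.
\end{proof}

\section{Gapped phases along H\"older paths}\label{sect:gapped}
This section is deterministic. We consider finite-dimensional spins on a finite set $\Lambda\subset\Z^\nu$ and the Hamiltonians $H(x)=\sum_{a\in S}x^ah_a$, $x\in\R^S$. Each $h_a$ is self-adjoint, has norm at most one and is supported within distance $R$ of a site $z_a\in\Lambda$. At most $R$ indices share the same site. On a path $\lambda:[0,1]\to[-1,1]^S$ we impose:
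\begin{description}
\item[(G)] $|\lambda^a_t-\lambda^a_s|\leq\kappa|t-s|^\alpha$ for all $a$. For some $m_0$ and all $t$, the lowest $m_0$ eigenvalues of $H(\lambda_t)$, counted with multiplicity, are separated from the remaining ones by at least $g>0$.
\end{description}
Let $P_t$ be the corresponding spectral projection. Unless stated otherwise, constants depend only on $\nu,R,\kappa,\alpha,\beta,g$ and on an integer $k$ where indicated. In particular they do not depend on $\Lambda$.

We first replace $\lambda$ by a Lipschitz path. We have no control of its length, but we do control its iterated integrals.

\begin{lemma}\label{lem:lift}
There is a Lipschitz path $X:[0,1]\to[-2,2]^S$ with the same endpoints as $\lambda$, along which the gap is at least $g/2$, and which satisfies $|X^w_{st}|\leq(C|t-s|^\beta)^{|w|}$ for all words $w$.
\end{lemma}
\begin{proof}
Fix $\beta'\in(\beta,\alpha)$, so that $N\beta'<1$. By the theorem of Lyons and Victoir~\cite{LV}, $\lambda$ has a weakly geometric $\beta'$-H\"older lift. We recall the construction in order to see that its coordinates are bounded independently of $S$. Suppose the lift is known up to level $n-1<N$, and let $\ell_I$ be its logarithm over $I$, truncated at that level. For a dyadic interval $I$ with halves $I',I''$ put
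\begin{align*}
c_I:=\pi_n\log(e^{\ell_{I'}}e^{\ell_{I''}}),\qquad b_{[0,1]}:=0,\qquad b_{I'}=b_{I''}:=\tfrac12(b_I-c_I).
\end{align*}
These are Lie elements, and $\exp(\ell_I+b_I)$ is multiplicative up to level $n$. The coordinate $c^w_I$ involves only subwords of $w$, so $|c^w_I|\leq C|I|^{n\beta'}$. Since $n\beta'<1$, the same bound follows for $b^w_I$. As in~\eqref{eq:chaining}, the lift and its bounds extend to all intervals.

The geodesic approximations of this lift are Lipschitz, have the same endpoints, and converge to it in the $\beta$-H\"older rough path metric~\cite[Chapter~8]{FV}. We choose one, depending on $S$, which takes values in $[-2,2]^S$, satisfies $\|H(X_t)-H(\lambda_t)\|\leq g/4$, and whose coordinates up to level $N$ differ from those of the lift by at most $|t-s|^{\beta|w|}$. Lemma~\ref{lem:extension} takes care of the longer words.
\end{proof}

We apply Section~\ref{sect:sewing} to this path with $M=2$. By~\eqref{eq:y} and~\eqref{eq:gain}, if $[s,r]$ lies in one member of $\cG_1$, then
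\begin{align}\label{eq:ydet}
\sum_{I\in\cP_n}|y^w_I|\leq(C\eps^\beta)^n\,2^{-\beta n(n-1)/2},\qquad|w|=n.
\end{align}

Next we recall the spectral flow~\cite[Proposition~2.4, Lemma~2.6, Corollary~2.8]{BMNS}. There is a real function $W$, depending only on $g$, with $|W(u)|\leq Ce^{-\sqrt{|u|}}$ and the following property. If
\begin{align*}
F_a(x):=\int_\R W(u)\,h_a^u\,du,\qquad h^u_a:=e^{iuH(x)}h_ae^{-iuH(x)},
\end{align*}
then the spectral projection satisfies $\partial_aP(x)=i[F_a(x),P(x)]$ wherever the gap exceeds $g/4$. For $\vartheta\in[0,1]$ we solve
\begin{align*}
dU^\vartheta_t=i\vartheta\sum_aF_a(X_t)\,U^\vartheta_t\,dX^a_t,\qquad U^\vartheta_0=1,
\end{align*}
and put $\sigma_t(O):=(U^\vartheta_t)^*OU^\vartheta_t$. Then $U^0_1=1$ and $(U^1_1)^*P_1U^1_1=P_0$. For a smooth operator-valued function $O(x)$ we have
\begin{align}\label{eq:hierarchy}
d\,\sigma_t(O(X_t))=\sum_b\sigma_t\big((\nabla_bO)(X_t)\big)\,dX^b_t,\qquad\nabla_bO:=\partial_bO-i\vartheta[F_b,O].
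\end{align}
We write $\nabla_w=\nabla_{w_1}\cdots\nabla_{w_n}$. All estimates below are uniform in $\vartheta$.

Let $\operatorname{tr}_Y$ be the normalized partial trace over $Y\subset\Lambda$, and let $\Pi_{z,r}$ be the one over the complement of the ball with center $z$ and radius $r$. We measure locality by
\begin{align*}
\|O\|_{z,k}:=\|O\|+\sup_{r\geq0}(1+r)^k\|O-\Pi_{z,r}O\|.
\end{align*}
Let $\mathcal B_y$ be the unit ball of the observables at the site $y$. Since the trace over one site is an average over unitary conjugations, telescoping gives
\begin{align}\label{eq:trace}
\|O-\operatorname{tr}_YO\|\leq\sum_{y\in Y}\ \sup_{B\in\mathcal B_y}\|[O,B]\|.
\end{align}

\begin{lemma}\label{lem:derivatives}
Let $O$ be a constant in $\mathcal B_z$, or let $O=F_a$ and $z=z_a$. Then for all $k$ and $m\geq1$,
\begin{align*}
\sum_{|w|=m-1}\ \sup_{x\in[-2,2]^S}\|\nabla_wO(x)\|_{z,k}\leq(C_km)^{C_km}.
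\end{align*}
\end{lemma}
\begin{proof}
Duhamel's formula gives $\partial_bh^u_a=i\int_0^u[h^{u'}_b,h^u_a]\,du'$. By induction, $\nabla_wO$ is a sum of at most $m!$ integrals of multiple commutators with $m$ entries. One entry is $O$ or $h_a^{u_0}$, and the others are the $h^{u_i}_{w_i}$. Each variable $u_i$ either carries the weight $W(u_i)$ or runs between zero and a previously introduced variable. Thus $u_*:=\max|u_i|$ is attained at a weighted variable, and the integral of $e^{\sqrt{u_*}/2}$ against the absolute value of the weights is at most
\begin{align}\label{eq:mass}
\sup_{u\geq0}\big((1+u)^me^{-\sqrt u/4}\big)\Big(1+\int|W(u)|e^{3\sqrt{|u|}/4}\,du\Big)^m\leq(Cm)^{2m}.
\end{align}
The classical Lieb--Robinson bound for $H(x)$ gives $\|h^u_b-\Pi_{z_b,\rho}h^u_b\|\leq Ce^{v_0|u|-\rho}$, see~\cite{NSY}. If we replace every entry by its truncation at radius $\rho$, the commutator changes by at most
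\begin{align*}
C^m\min(1,e^{v_0u_*-\rho})\leq C^me^{\sqrt{u_*}/2}e^{-c\sqrt\rho},
\end{align*}
as one sees by distinguishing whether $v_0u_*\leq\rho/2$ or not. By~\eqref{eq:mass}, $\nabla_wO$ changes by at most $(Cm)^{Cm}e^{-c\sqrt\rho}$.

A truncated commutator vanishes unless its $m$ balls form a connected family. Hence it is supported within distance $2m\rho$ of $z$, and it vanishes if $\ell:=\max_i|z_{w_i}-z|$ exceeds $2(m-1)\rho$. The choice $\rho=\ell/2m$ yields $\|\nabla_wO\|\leq(Cm)^{Cm}e^{-c\sqrt{\ell/m}}$; for $\ell=0$ this follows directly from~\eqref{eq:mass}. The choice $\rho=r/2m$ yields $\|(1-\Pi_{z,r})\nabla_wO\|\leq(Cm)^{Cm}e^{-c\sqrt{r/m}}$. Taking the geometric mean and decreasing $c$, we obtain
\begin{align*}
\|\nabla_wO\|_{z,k}\leq(C_km)^{C_km}e^{-c\sqrt{\ell/m}}.
\end{align*}
At most $(C(1+l))^{\nu m}$ words have $\ell\leq l+1$, and $\sum_{l\geq0}(C(1+l))^{\nu m}e^{-c\sqrt{l/m}}\leq(Cm)^{Cm}$.
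\end{proof}

Since $X$ is Lipschitz, iterating~\eqref{eq:hierarchy} and using Lemma~\ref{lem:derivatives} shows that $g_t(w):=\sigma_t(\nabla_wO(X_t))$ satisfies~\eqref{eq:controlled}, with a constant $K$ that depends on $\Lambda$. Theorem~\ref{thm:sewing} now leads to an a-priori estimate which is linear in the unknown. We absorb it on short intervals and concatenate, as is done for rough evolution equations in~\cite[Section~5]{HN}.

\begin{lemma}\label{lem:apriori}
For all $k$, $t\in[0,1]$, $y,z\in\Lambda$, $B\in\mathcal B_y$ and all observables $Q$,
\begin{align*}
\|[\sigma_t(Q),B]\|\leq C_k\|Q\|_{z,k+\nu+2}\,(1+|z-y|)^{-k}.
\end{align*}
\end{lemma}
\begin{proof}
Fix $y$ and $B$, and define the bounded function
\begin{align*}
\Phi(t):=\max_{z\in\Lambda}\,(1+|z-y|)^k\sup_{O\in\mathcal B_z}\|[\sigma_t(O),B]\|,\qquad\Phi(0)\leq2.
\end{align*}
If $Q$ is supported in the ball with center $z$ and radius $r$, then~\eqref{eq:trace}, applied to $\sigma_t^{-1}(B)$, gives
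\begin{align*}
\|[\sigma_t(Q),B]\|\leq C\|Q\|(1+r)^{k+\nu}(1+|z-y|)^{-k}\Phi(t).
\end{align*}
Writing a general $Q$ as $\Pi_{z,0}Q+\sum_{r\geq1}(\Pi_{z,r}-\Pi_{z,r-1})Q$, we deduce
\begin{align}\label{eq:Q}
\|[\sigma_t(Q),B]\|\leq C_k\|Q\|_{z,k+\nu+2}\,(1+|z-y|)^{-k}\,\Phi(t).
\end{align}
It remains to bound $\Phi$. Let $1/\eps\in\N$, let $[s,s+\eps]\subset[0,1]$ belong to $\cG_1$, and let $s<r\leq s+\eps$. For $O\in\mathcal B_z$, Theorem~\ref{thm:sewing} gives
\begin{align*}
\sigma_r(O)=\sigma_s(O)+\sum_{n\geq1}\ \sum_{|w|=n}\ \sum_{I\in\cP_n}y^w_I\,\sigma_{u_I}\big(\nabla_wO(X_{u_I})\big).
\end{align*}
We commute with $B$ and insert~\eqref{eq:ydet},~\eqref{eq:Q} and Lemma~\ref{lem:derivatives}. Since $\sum_n(C_kn)^{C_kn}2^{-\beta n(n-1)/2}$ converges, we obtain
\begin{align*}
\sup_{[s,s+\eps]}\Phi\leq\Phi(s)+C_k\eps^\beta\sup_{[s,s+\eps]}\Phi .
\end{align*}
Choose $\eps$ with $C_k\eps^\beta\leq1/2$. After $1/\eps$ steps we find $\Phi\leq2^{1+1/\eps}$ on $[0,1]$.
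\end{proof}

The parameter $\vartheta$ now takes over the role of time.

\begin{theorem}\label{thm:gapped}
Assume (G) with any $\alpha>0$. There are self-adjoint operators $G_a(\vartheta)$, continuous in $\vartheta\in[0,1]$, with
\begin{align*}
\sup_{a,\vartheta}\|G_a(\vartheta)\|_{z_a,k}\leq C_k\qquad\text{for every }k,
\end{align*}
such that the solution of $i\partial_\vartheta V=\sum_aG_a(\vartheta)V$, $V(0)=1$, satisfies $V(1)P_1V(1)^*=P_0$. The constants $C_k$ do not depend on $\Lambda$.
\end{theorem}
\begin{proof}
Put $V(\vartheta):=(U^\vartheta_1)^*$. Then $V(0)=1$ and $V(1)P_1V(1)^*=P_0$. By Duhamel's formula, $V$ solves the stated equation with
\begin{align*}
G_a:=\int_0^1\sigma_t(F_a(X_t))\,dX^a_t.
\end{align*}
Fix $a$ and define $g_t(1):=\int_0^t\sigma_u(F_a(X_u))\,dX^a_u$, $g_t(wa):=\sigma_t(\nabla_wF_a(X_t))$, and $g_t(wb):=0$ for $b\neq a$. By~\eqref{eq:hierarchy} we have $dg_t(w)=\sum_bg_t(bw)\,dX^b_t$ for all words, so~\eqref{eq:controlled} holds as before. Theorem~\ref{thm:sewing} with $\eps=1$ gives
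\begin{align*}
G_a=\sum_{n\geq1}\ \sum_{|w|=n-1}\ \sum_{I\in\cP_n}y^{wa}_I\,\sigma_{u_I}\big(\nabla_wF_a(X_{u_I})\big).
\end{align*}
From~\eqref{eq:ydet} and Lemmas~\ref{lem:derivatives} and~\ref{lem:apriori} we get $\|G_a\|\leq C$ and $\|[G_a,B]\|\leq C_k(1+|z_a-y|)^{-k}$ for $B\in\mathcal B_y$. By~\eqref{eq:trace}, $\|G_a-\Pi_{z_a,r}G_a\|\leq C_k(1+r)^{\nu-k}$ for every $k>\nu$, which completes the proof.
\end{proof}

Thus the low-energy spaces at the two ends of a H\"older gapped path are related by the time-one evolution of an interaction which decays faster than any power, uniformly in the volume. If all $h_a$ commute with a given symmetry, then so do all $G_a(\vartheta)$.

\end{document}
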